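# Exact dc transport in dissipative Luttinger liquids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Luttinger liquid with Ohmic friction $\eta>0$, keeping the terms that are usually dropped or approximated: commensurate potentials, and the temporally nonlocal cosines produced by backscattering off the bath. We prove an inequality that bounds the anharmonic part of the self-energy by a derivative of the self-energy itself. Two results follow for every Luttinger parameter and arbitrary nonnegative couplings. Without a potential, the zero-temperature dc resistivity is exactly the Gaussian value plus a term proportional to the squared density-wave order parameter, for all but at most countably many $\eta$. With a commensurate potential, however weak, the liquid is an incompressible insulator. We also obtain the exact asymptotics of the pinning mass for weak potentials, and a lower bound for weak friction.

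## I. Introduction

An environment with a long memory can change the ground state of a quantum system. In the model of Caldeira and Leggett [1], for example, enough Ohmic friction localizes a particle in a periodic potential [2]. It is natural to ask what friction does to an interacting quantum wire.

Cazalilla, Sols and Guinea [3] showed that backscattering off a bath adds a temporally nonlocal cosine to the Luttinger liquid action, and predicted an ordered, diffusive phase. Such phases have since been studied by simulation, by variational methods and by the renormalization group (RG) [4–7], most recently with a truncated functional RG [8].

Friedman [9] considered friction quadratic in the field, as had been done for a wire with an impurity [10]. He found the conductivity $e^2/\pi\hbar\eta$ for the Gaussian theory, and argued from a perturbative RG that friction eventually makes every harmonic potential relevant. He left the nonlocal cosines and multiple harmonics open. To our knowledge, existing results on transport with these terms rest on expansions, truncations or simulations.

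In this work we keep both kinds of cosine, at any strength, and determine the dc conductivity without approximation. The main results are Eqs. (14) and (15).

The method builds on Ginibre's duplicated variables [11], which Fröhlich and Park applied to sine-Gordon measures [12]. Regev and Stephens-Davidowitz [13] combined duplication with the Cauchy–Schwarz inequality for Gaussians on lattices. Our new step is inequality (9), which we integrate in the spirit of the differential inequalities used for Ising models [14]. Mass generation in related local, three-dimensional models was proved by cluster expansions in Refs. [15,16].

## II. Model

We set $\hbar$, the sound velocity and the short-distance cutoff to one. The real field $\phi(r)$, $r=(x,\tau)$, lives on a ring of length $L$ at inverse temperature $\beta$. As in Ref. [9], we keep the modes $q=(k,\omega)$ with $|k|\le1$ and $|\omega|\le\Omega$, for a fixed $\Omega\ge1$. The path integral is therefore finite dimensional. The action is

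$$
\begin{aligned}
S={}&\tfrac12(\phi,A\phi)-\sum_m\lambda_m\int d^2r\,\cos m\phi(r)\\
&-\sum_m g_m\int d^2r\int_0^\infty db\,D(b)\cos m[\phi(x,\tau+b)-\phi(x,\tau)],
\end{aligned}\tag{1}
$$

$$
A(q)=\frac{k^2+\omega^2}{\pi K}+\frac{\eta|\omega|}{\pi}+\mu .\tag{2}
$$

Here $K>0$ is the Luttinger parameter, $\eta>0$, and $m$ runs over finitely many positive integers. The kernel $D\ge0$ is bounded and Ohmic, meaning $b^2D(b)\to1$ as $b\to\infty$.

We take $g_m\ge0$, which is the sign that a bath generates, and $\lambda_m\ge0$. For one harmonic the latter is a choice of origin for $\phi$. For several it is the assumption that they share a minimum.

The regulator $\mu$ selects a minimum. We require

$$
L^{-2}\le\beta^{-1}\le\mu\le1 .\tag{3}
$$

The *zero-temperature limit* is any sequence obeying (3) with $\mu\to0$. This allows $\mu$ to be removed arbitrarily slowly. Statements about propagators in this limit hold for every limit point. Constants $C,c>0$ may depend on the couplings, but never on $L$, $\beta$, $\mu$ or $q$.

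Write $V=\beta L$ and $\int_p=V^{-1}\sum_p$. The number of modes per volume with $A\le R$ is zero for $R<\mu$. For $\mu\le R\le1$ it is at most
$$V^{-1}(1+CL\sqrt R)(1+\beta R/\eta)\le C(1+\eta^{-1})R^{3/2},$$
and for $R\ge1$ it is at most $C\sqrt R$. Hence, for nonincreasing $w\ge0$,

$$
\int_p w(A(p))\le C(1+\eta^{-1})\int_0^\infty w(R)\min(R,1)\frac{dR}{\sqrt R},\tag{4}
$$

where $C$ depends only on $K$. In particular, the Gaussian variance $\bar G_0=\int_p1/A$ stays bounded.

We use the notation $\phi(h)=(\phi,h)=\int\phi h$ and $\hat h(p)=\int he^{-ip\cdot r}$. The band-limited delta function at $r$ is $\delta_r$, and $T_r$ is translation by $r$. All the cosines in (1) combine into
$$-\int\nu(dh)\int d^2r\,\cos\phi(T_rh),$$
where $\nu$ is a finite positive measure on the functions $m\delta_0$ and $m(\delta_{(0,b)}-\delta_0)$.

## III. Two-point correlation functions

### A. Gaussian theory

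We do not use the Bessel series of Ref. [9], which needs a correction. Its derivation applies the residue theorem to a function of $|z|$, which is not holomorphic. At $T=0$, with the cutoffs removed, direct integration gives

$$
\langle\phi(0,\tau)\phi(0,0)\rangle_0=\frac K2\int_0^\infty\frac{\cos\omega\tau\,d\omega}{\sqrt{\omega^2+\eta K\omega}}
=\frac{\pi K}4\left[J_0(y)\sin y-Y_0(y)\cos y\right],\tag{5}
$$

with $y=\eta K|\tau|/2$. The second equality follows from the substitution $\omega=\eta K(s-1)/2$ and the Mehler–Sonine integrals. The decay is $(K/4)\sqrt{\pi/y}$ rather than exponential, in agreement with the power law in Ref. [6]. The Gaussian conductivity of Ref. [9] is unaffected.

### B. Interacting theory

In the full theory define

$$
F(a)=\langle\cos\phi(a)\rangle,\qquad G(f,h)=\langle\phi(f)\phi(h)\rangle,\qquad G(q)=\frac1{A(q)+\Sigma(q)},\tag{6}
$$

where $G(q)$ is the Fourier symbol of the covariance. We compare the self-energy $\Sigma$ with the mean curvature of the interaction,

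$$
\begin{aligned}
\Sigma_*(q)&=\int\nu(dh)F(h)|\hat h(q)|^2\\
&=\sum_m m^2\lambda_m\langle\cos m\phi\rangle+\sum_m m^2g_m\int_0^\infty db\,D(b)\,C_m(b)\,4\sin^2\frac{\omega b}2 .
\end{aligned}\tag{7}
$$

Here $C_m(b)=\langle\cos m[\phi(0,b)-\phi(0,0)]\rangle$. The self-consistent harmonic approximation [3,6] sets $\Sigma=\Sigma_*$ and evaluates the averages in a Gaussian state. In (7) the averages are exact.

Both $F$ and $\Sigma$ are nondecreasing in $A$ and in $\nu$, and

$$
0\le\Sigma\le\Sigma_*,\qquad F(a)\ge e^{-G(a,a)/2}.\tag{8}
$$

These facts are standard or are versions of results in Refs. [11–13]. We rederive them in Appendix A.

The difficulty is to bound $\Sigma$ from below, since the action need not be convex. Let $P(p)=P(-p)\ge0$, and let $\partial_P$ denote the derivative along $A\to A+\epsilon P$. Suppose that each $\hat h$ in the support of $\nu$ vanishes wherever $P$ does, and omit those modes from the sum below. Appendix A proves that

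$$
\boxed{\;\Sigma_*(q)-\Sigma(q)\le\sqrt{\partial_P\Sigma(q)}\int\nu(dh)\,F(h)\,|\hat h(q)|\,\|\hat h\|_\infty\,e^{G(h,h)}\left[\frac12\int_p\frac{|\hat h|^2G}{P}\right]^{1/2}}\tag{9}
$$

Thus $\Sigma$ can fall well below $\Sigma_*$ only where it grows rapidly with $A$. Since $\Sigma$ is monotone and bounded, this cannot happen over a wide range of $A$.

## IV. Conductivity

As in Ref. [9], the Kubo formula and the dc limit are

$$
\sigma(i\omega)=\frac{e^2}{\pi^2}\,\omega\,G(0,\omega),\qquad\sigma_{\rm dc}=\lim_{\omega\downarrow0}\sigma(i\omega),\tag{10}
$$

with the zero-temperature limit taken first. In this section all $\lambda_m$ vanish, as for an incommensurate filling. The $g_m$ are arbitrary.

*Finite temperature.* Appendix B applies (9) with $P=|\omega|/\pi$. For all $k$, and all Matsubara frequencies with $0<|\omega|^{1/6}\le\min(1,\eta/2)$, it gives

$$
\Sigma_*(\omega;\eta-|\omega|^{1/6})-C|\omega|^{7/6}\;\le\;\Sigma(k,\omega;\eta)\;\le\;\Sigma_*(\omega;\eta).\tag{11}
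$$

*Order parameter.* The functions $C_m(b;\eta)$ are nondecreasing in $\eta$. They are equicontinuous in $b$ because $G\le1/A$. By Helly's selection theorem, any zero-temperature sequence has a subsequence along which they converge for all $b$ and all $\eta>0$. We work along any such subsequence.

Each limit is continuous and positive definite in $b$. By Bochner's theorem, the squared density-wave order parameter

$$
\Psi_m^2(\eta)=\lim_{B\to\infty}\frac1B\int_0^BC_m(b;\eta)\,db\tag{12}
$$

exists. It is nondecreasing in $\eta$, so it has at most countably many discontinuities. Equation (8) gives $C_m(b)\ge\exp[-m^2\int_q(1-\cos\omega b)/A]$. The Riemann–Lebesgue lemma then yields
$$e^{-m^2\bar G_0}\le\Psi_m^2\le1 .$$

*The dc limit.* Substituting $y=|\omega|b$ in (7),
$$
\frac{\Sigma_*(\omega;\eta)}{|\omega|}=\sum_m m^2g_m\int_0^\infty dy\,\frac{4\sin^2(y/2)}{y^2}\,\big[b^2D(b)C_m(b)\big]_{b=y/|\omega|}.
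$$
The bracket is bounded, and its average over any fixed interval of $y$ tends to $\Psi_m^2$ as $\omega\to0$. The weight is integrable, with integral $\pi$. Hence $\Sigma_*/|\omega|\to\pi\sum_m m^2g_m\Psi_m^2(\eta)$.

On the left of (11), monotonicity lets us replace $\eta-|\omega|^{1/6}$ by any fixed $\eta'<\eta$ once $\omega$ is small. We send $\omega\to0$ and then $\eta'\uparrow\eta$. At every $\eta$ where the $\Psi_m$ are continuous, we obtain, uniformly in $k$,

$$
G(k,\omega)^{-1}=\frac{k^2}{\pi K}+\Big(\frac\eta\pi+\pi\sum_m m^2g_m\Psi_m^2\Big)|\omega|+o(|\omega|).\tag{13}
$$

Therefore, **for every $K>0$, all $g_m\ge0$, and all $\eta>0$ outside an at most countable set,**

$$
\boxed{\;\sigma_{\rm dc}=\frac{e^2}{\pi}\,\frac1{\eta+\pi^2\sum_m m^2g_m\Psi_m^2}\;}\tag{14}
$$

At a discontinuity, if one occurs, all limit points of $\sigma(i\omega)$ lie between the values of (14) computed with $\Psi_m(\eta)$ and with $\Psi_m(\eta^-)$.

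The harmonic approximation [3,6] gives a relation of this form with a variational estimate in place of $\Psi_m$. Equation (14) shows that, with the true order parameter, there are no further corrections at any coupling. Since $\Psi_m>0$, backscattering lowers the conductivity strictly below $e^2/\pi\eta$ for every $K$. This includes the range where weak backscattering is irrelevant at $\eta=0$.

## V. Relevance of harmonic terms

We now suppose that $\lambda_m>0$ for at least one $m$. The three statements below are proved in Appendices C and D. They have no exceptional values of $\eta$.

*Arbitrary coupling.* **For every $K>0$, every $\eta>0$, and any nonnegative values of the other couplings, there is an $M>0$, independent of $L,\beta,\mu$, such that**

$$
\boxed{\;G(q)\le\frac1{A(q)+M}\quad\text{for all }q\;}\tag{15}
$$

Consequently $\sigma(i\omega)\le e^2\omega/\pi^2M$, and $\sigma_{\rm dc}=0$. The static compressibility $k^2G(k,0)/\pi^2$ also vanishes as $k\to0$. The conducting side of the Kosterlitz–Thouless transition is thus absent for every $\eta>0$. This settles the fate of the runaway flow found in Ref. [9].

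*Weak potential.* For a single harmonic of strength $\lambda\le1$, with all $g_m=0$,

$$
\left|\frac{\Sigma(q)}{M_0}-1\right|\le C\lambda^{1/6}\quad\text{for all }q,\qquad M_0=m^2\lambda\,e^{-m^2\bar G_0/2},\tag{16}
$$

with $C$ independent of $\lambda$. The value $M_0$ is that of first-order perturbation theory. The content of (16) is its uniformity down to $q=0$ and $\mu=0$, where higher orders are infrared divergent. At zero temperature, uniformly in $\omega>0$,

$$
\sigma(i\omega)=\frac{e^2}\pi\,\frac{\omega}{\omega^2/K+\eta\omega+\pi M_0}\,\big[1+O(\lambda^{1/6})\big].\tag{17}
$$

The Gaussian conductivity survives only as a plateau for $\pi M_0/\eta\ll\omega\ll\eta K$.

*Weak friction.* Let $\Delta=m^2K/4>2$, so that a weak potential is irrelevant in the closed liquid. At fixed $\lambda_m>0$, zero temperature and $\eta\le e^{-2}$, Eq. (15) holds with

$$
M=c\,\frac{\eta^{\Delta}}{\ln(1/\eta)},\tag{18}
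$$

where $c$ is independent of $\eta$. Since $\bar G_0=\frac K2\ln(1/\eta)+O(1)$, this is the same power as in $M_0$. We do not claim a matching upper bound at fixed $\lambda_m$.

## VI. Conclusion

For nonnegative couplings and nonzero friction, the dissipative Luttinger liquid has two kinds of zero-temperature transport. Without a potential it is a resistive metal, whose conductivity is tied to its order parameter by (14). With a commensurate potential it is an insulator. Both conclusions follow from inequality (9).

If $\eta\downarrow0$ after the dc limit, (14) shows that a nonzero resistivity remains exactly when the order survives. We have not shown that these limits commute, so the model with $\eta=0$ is not covered. Competing harmonics and random phases break the positivity that we use, and would need a different argument.

## Appendix A: Derivation of the self-energy inequality

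*Positivity.* Let $\phi,\phi'$ be independent copies of the field, and put $\phi_\pm=(\phi\pm\phi')/2$. Their joint weight is proportional to
$$
e^{-(\phi_+,A\phi_+)-(\phi_-,A\phi_-)}\exp\Big[2\int\nu(dh)\int d^2r\,\cos\phi_+(T_rh)\cos\phi_-(T_rh)\Big].
$$
Expanding the last exponential gives a positive combination of terms of the form $u(\phi_+)u(\phi_-)$. Hence
$$[X,Y]=\langle X(\phi_+)Y(\phi_-)\rangle$$
is a symmetric, positive semidefinite form on real functions, with $[1,1]=1$ [11,12].

Write $[X]^2=[X,X]$, and denote covariances by $\langle X;Y\rangle$. From $\langle X;Y\rangle=\frac12\langle(X-X')(Y-Y')\rangle$ we get

$$
\begin{aligned}
\langle\cos\phi(a);\cos\phi(h)\rangle&=2[\sin\phi(a)\sin\phi(h)]^2,\\
\langle\phi(f)^2;\cos\phi(h)\rangle&=-4[\phi(f)\sin\phi(h)]^2,\\
\langle\phi(f)^2;\phi(h)^2\rangle&=8[\phi(f)\phi(h)]^2 .
\end{aligned}\tag{A1}
$$

So $F$ is nondecreasing, and $G$ nonincreasing, in $A$ and in every cosine coupling. This step does not need translation invariance. In particular $G\le1/A$.

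*Two test functions.* Take
$$X=\phi(f)\phi(h)-\tfrac12G(f,h),\qquad Y=\cos2\phi(a)-F(a)^2 .$$
Both are orthogonal to $1$. By (A1),

$$
8[X,X]=U(f,h)\equiv\langle\phi(f)^2;\phi(h)^2\rangle-2G(f,h)^2\ge0 .\tag{A2}
$$

The identity $2\cos2\phi_+(a)\cos2\phi_-(a)=\cos2\phi(a)+\cos2\phi'(a)$ gives

$$
[Y,Y]=F(2a)-F(a)^4\ge0 .\tag{A3}
$$

For lattice Gaussians these two signs appear in Ref. [13]. Iterating (A3) gives $F(a)\ge F(2^{-n}a)^{4^n}\to e^{-G(a,a)/2}$.

We need the cross term. Let subscripts on $F$ denote directional derivatives at $a$. Independence of $\phi$ and $\phi'$ gives
$$\big\langle\phi_+(f)\phi_+(h)\,e^{i\phi(a)-i\phi'(a)}\big\rangle=\tfrac12(F_fF_h-FF_{fh}).$$
Therefore $[X,Y]=-\frac12F(a)^2\big[(\ln F)_{fh}(a)+G(f,h)\big]$. Cauchy–Schwarz and $F(2a)\le1$ yield

$$
\big|(\ln F)_{fh}(a)+G(f,h)\big|\le\sqrt{\tfrac12U(f,h)}\,\sqrt{F(a)^{-4}-1}.\tag{A4}
$$

Now $(\ln F)_f(a)=-\langle\phi(f)\sin\phi(a)\rangle/F(a)$, which vanishes at $a=0$. Integrating (A4) along a piecewise smooth path $a_t$ from $0$ to $h$ gives

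$$
\left|\frac{\langle\phi(f)\sin\phi(h)\rangle}{F(h)}-G(f,h)\right|\le\int dt\,\sqrt{\tfrac12U(f,\dot a_t)}\,\sqrt{F(a_t)^{-4}-1}.\tag{A5}
$$

*The cumulant as a derivative.* Let $e_p$ be the real orthonormal basis of sines and cosines. Take $f=e_q$ and define $N(p)=U(f,e_p)/2G(q)^2\ge0$. Differentiating the measure gives
$$\partial_PG(q)=-\tfrac12\sum_pP(p)\,U(f,e_p)-P(q)G(q)^2 .$$
Comparison with (6) shows that

$$
\partial_P\Sigma(q)=\sum_pP(p)N(p)\ge0 .\tag{A6}
$$

Moreover, $U(f,\cdot)$ is a quadratic form, and $\int d^2r\,T_rv\otimes T_rv$ is the convolution operator with symbol $|\hat v|^2$. Hence, for any real $v$,

$$
\int d^2r\,\tfrac12U(f,T_rv)=G(q)^2\sum_p|\hat v(p)|^2N(p),\qquad\int d^2r\,(f,T_rv)^2=|\hat v(q)|^2 .\tag{A7}
$$

*Equation of motion.* Let $S_f$ be the derivative of the action in the direction $f$. Integration by parts gives $\langle\phi(f)S_f\rangle=1$ and $\langle S_f^2\rangle=A(q)+\Sigma_*(q)$. Cauchy–Schwarz then gives $\Sigma\le\Sigma_*$, which completes (8). Written out, the first identity is
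$$
G(q)\Sigma(q)=\int\nu(dh)\int d^2r\,(f,T_rh)\,\langle\phi(f)\sin\phi(T_rh)\rangle .
$$

Replacing the last average by $F(h)G(f,T_rh)$ turns the right side into $G(q)\Sigma_*(q)$. We bound the error by (A5) along the path $T_ra_t$. Cauchy–Schwarz in $r$, Minkowski's inequality and (A7) then give
$$
\Sigma_*-\Sigma\le\int\nu(dh)F(h)|\hat h(q)|\int dt\,\Big[\sum_p|\partial_t\hat a_t(p)|^2N(p)\Big]^{1/2}\sqrt{F(a_t)^{-4}-1}.
$$

Suppose the path for $h$ obeys $\int dt\,|\partial_t\hat a_t(p)|^2\le B_h^2P(p)$ for all $p$. Cauchy–Schwarz in $t$ and (A6) give

$$
\Sigma_*-\Sigma\le\sqrt{\partial_P\Sigma}\int\nu(dh)\,F(h)\,|\hat h(q)|\,B_h\Big[\int dt\,\big(F(a_t)^{-4}-1\big)\Big]^{1/2}.\tag{A8}
$$

Finally choose $a_t=e^{-tP}h$, with $t$ running from $\infty$ to $0$. Then $B_h^2=\|\hat h\|_\infty^2/2$. By (8), $F(a_t)^{-4}-1\le2G(a_t,a_t)\,e^{2G(h,h)}$. Since $\int_0^\infty2G(a_t,a_t)\,dt=\int_p|\hat h|^2G/P$, Eq. (9) follows.

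## Appendix B: Evaluating the low-frequency self-energy

Let all $\lambda_m=0$, and let the friction vary over $[\eta/2,\eta]$. Take $P(k',\omega')=|\omega'|/\pi$, so that $\partial_P=\partial_\eta$. For $h=m(\delta_{(0,b)}-\delta_0)$ we have $|\hat h|\le2m\min(1,|\omega'|b)$, which vanishes where $P$ does.

A nonzero frequency obeys $|\omega'|\ge2\pi/\beta\ge2\pi/L^2$. Separating the term $k'=0$ and comparing the rest with an integral gives
$$
\frac1L\sum_{k'}\frac1{A(k',\omega')}\le\frac C{L|\omega'|}+\frac C{\sqrt{|\omega'|}}\le\frac C{\sqrt{|\omega'|}}.
$$
Together with $G\le1/A$, this yields
$$
G(h,h)\le4m^2\bar G_0,\qquad\int_p\frac{|\hat h|^2G}P\le\frac C\beta\sum_{\omega'\ne0}\min\big(b^{3/2},|\omega'|^{-3/2}\big)\le C\sqrt b .
$$
Since $D(b)\le C/b^2$, Eq. (9) becomes

$$
\Sigma_*-\Sigma\le C\sqrt{\partial_\eta\Sigma}\int_0^\infty\frac{\min(1,|\omega|b)}{b^{7/4}}\,db\le C|\omega|^{3/4}\sqrt{\partial_\eta\Sigma}.\tag{B1}
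$$

We also have $0\le\Sigma\le\Sigma_*\le C|\omega|$. For $0<\delta\le\eta/2$, the mean value theorem therefore provides an $\eta'\in[\eta-\delta,\eta]$ at which $\partial_\eta\Sigma\le C|\omega|/\delta$. By (B1) and monotonicity,
$$
\Sigma(\eta)\ge\Sigma(\eta')\ge\Sigma_*(\eta-\delta)-C|\omega|^{5/4}\delta^{-1/2}.
$$
Choosing $\delta=|\omega|^{1/6}$ proves (11).

## Appendix C: Derivation of the pinning mass

Consider one harmonic of strength $0<\lambda\le1$, with all $g_m=0$. Then $\Sigma_*=m^2\lambda F(m\delta_0)$ does not depend on $q$. Constants in this appendix are independent of $\lambda$.

*Lower bound.* Take $P=\min(A,1)$. For $0\le\theta\le\frac12$, replace $A$ by $A_\theta=A-\theta P\ge(1-\theta)A$, and define
$$M(\theta)=\min_q\Sigma_\theta(q)\ge0 .$$
This minimum of finitely many smooth functions is Lipschitz and nonincreasing. Wherever it is differentiable, $-M'=\partial_P\Sigma_\theta(q)$ at a minimizing $q$. By (4),

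$$
\int_p\frac{G_\theta}P\le I(M)\equiv\int_p\frac1{P\,(A/2+M)}\le\frac{C(1+\eta^{-1})}{\sqrt M}.\tag{C1}
$$

The function $I$ is continuous at $M=0$ because $\mu>0$. Also $G_\theta(m\delta_0,m\delta_0)\le2m^2\bar G_0$. Dividing (9) by $\Sigma_*$ and squaring gives, for almost every $\theta$,

$$
\Big(1-\frac{M(\theta)}{\Sigma_*(\theta)}\Big)^2\le-C\,M'(\theta)\,I(M(\theta)).\tag{C2}
$$

By (8), $\Sigma_*(\theta)\ge M_0(1-m^2\bar G_0\theta)$. Suppose that $M(0)=(1-\varepsilon)M_0$ with $0<\varepsilon\le1$, and put $\theta_0=\varepsilon/(2+2m^2\bar G_0)$. For $\theta\le\theta_0$,
$$\frac{M(\theta)}{\Sigma_*(\theta)}\le\frac{1-\varepsilon}{1-\varepsilon/2}\le1-\frac\varepsilon2 .$$
Integrating (C2) over $[0,\theta_0]$ gives
$$\frac{\theta_0\varepsilon^2}4\le C\int_0^{M_0}I(M)\,dM\le C\sqrt\lambda .$$
Thus $\varepsilon\le C\lambda^{1/6}$, which is the lower bound in (16).

*Arbitrary coupling.* Given (1) with some $\lambda_m>0$, set all other cosine couplings to zero. Then lower $\lambda_m$ to a positive value with $C\lambda^{1/6}\le\frac12$. Neither step increases $\Sigma$, and the resulting model has $\Sigma\ge M_0/2$. Since $\bar G_0$ is bounded, this proves (15).

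*Upper bound.* Let $W=\int d^2r\cos m\phi$, $Z(\lambda)=\langle e^{\lambda W}\rangle_0$ and $F_0=e^{-m^2\bar G_0/2}$. Convexity and Jensen's inequality give
$$\lambda VF(m\delta_0)\le\ln Z(2\lambda)-\ln Z(\lambda)\le\ln Z(2\lambda)-\lambda VF_0 .$$

We use Gaussian concentration [17]: if a Gaussian vector has covariance at most $1/R$ and $\|\nabla X\|\le\ell$, then $\ln\langle e^X\rangle\le\langle X\rangle+\ell^2/2R$.

Apply this to the modes with $A>R$, where $R\le1$, holding the other modes fixed. Here $\|\nabla W\|^2\le m^2V$. By (4), the fixed modes contribute at most $C\sqrt R$ to $\bar G_0$, so the conditional mean of $W$ is at most $VF_0e^{C\sqrt R}$. Hence
$$\ln Z(2\lambda)\le2\lambda VF_0e^{C\sqrt R}+2\lambda^2m^2V/R .$$
Taking $R=\lambda^{2/3}$ gives $\Sigma\le\Sigma_*\le M_0(1+C\lambda^{1/3})$. This completes (16).

## Appendix D: Bound for small $\eta$

By monotonicity it suffices to keep one harmonic, of strength $\lambda$. Constants now depend on $K,m,\lambda$, but not on $\eta$. We use $P$, $A_\theta$ and $M(\theta)$ from Appendix C, and set
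$$\theta\le\theta_0=\frac1{\ln(1/\eta)},\qquad t_0=\eta^{-2},\qquad d_t=e^{-tP}\delta_0 .$$

Equation (4) gives $\int_pe^{-t_0P}/A\le C$. Far enough along the zero-temperature sequence, we also have

$$
\int_p\frac{e^{-2tP}}A\le\frac K4\ln\frac{t_0}{1+t}+C,\qquad0\le t\le t_0 .\tag{D1}
$$

Indeed, the modes with $|p|\le\eta$ contribute $O(1)$ by (4). Those with $p^2\ge\pi K$ contribute $O(1)$ because $|k|\le1$. For the rest, $A$ and $P$ are both at least $p^2/\pi K$, and the radial integral gives (D1).

Let $G^0_\theta=1/A_\theta$ and $v_t^\pm=\frac m2(d_t\pm d_{t_0})$. We have $|\hat v_t^\pm|^2\le\frac{m^2}4(e^{-2tP}+3e^{-t_0P})$ and $\theta\ln t_0\le2$. Therefore

$$
G^0_\theta(v_t^\pm,v_t^\pm)\le\frac\Delta4\ln\frac{t_0}{1+t}+C .\tag{D2}
$$

We apply (A8) to a path from $0$ to $m\delta_0$ with three legs, for which $B_h^2=m^2/2$.

1. Take $a=md_t$, with $t$ from $\infty$ to $t_0$. Here $G_\theta(a,a)\le C$, so $\int(F^{-4}-1)\,dt\le CI(M)$.

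2. Take $a=v_t^+$, with $t$ from $t_0$ to $0$. By (8) and (D2), $F^{-4}\le C[t_0/(1+t)]^{\Delta/2}$. Since $\Delta>2$, the integral of this bound is at most $C\eta^{-\Delta}$.

3. Take $a=m\delta_0-v_t^-$, with $t$ from $0$ to $t_0$.

On the third leg, remove the potential outside the unit square $Q=[0,1]^2$, which cannot increase $F$. The partition function is then at most $e^\lambda$, and every term in the expansion of the numerator in $\lambda$ is positive. Keeping one first-order term gives
$$
F(a)\ge\frac\lambda2e^{-\lambda}\int_Qd^2r\,\exp\big[-\tfrac12G^0_\theta(a-m\delta_r,a-m\delta_r)\big].
$$
Here $a-m\delta_r=m(\delta_0-\delta_r)-v_t^-$, and $\hat v_t^-$ is real, even and bounded. The variance in the exponent thus differs from $G^0_\theta(v_t^-,v_t^-)$ by at most $C\int_p(1-\cos p\cdot r)/A\le C$. So the third leg obeys the same bound as the second.

In place of (C2) we obtain
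$$(1-M/\Sigma_*)^2\le-CM'\,\big[\eta^{-\Delta}+I(M)\big].$$
Equations (8) and (D1) at $t=0$ give $\Sigma_*(\theta)\ge c_1\eta^\Delta$. If $M(0)\ge c_1\eta^\Delta/2$, then (18) holds. Otherwise the left side is at least $\frac14$ throughout $[0,\theta_0]$. Integrating and using (C1),
$$\theta_0\le C\big[\eta^{-\Delta}M(0)+\eta^{-1}\sqrt{M(0)}\big].$$
Hence $M(0)\ge c\min(\theta_0\eta^\Delta,\theta_0^2\eta^2)$. Since $\Delta>2$, this proves (18).

## References

1. A. O. Caldeira and A. J. Leggett, Ann. Phys. **149**, 374 (1983).
2. A. Schmid, Phys. Rev. Lett. **51**, 1506 (1983).
3. M. A. Cazalilla, F. Sols and F. Guinea, Phys. Rev. Lett. **97**, 076401 (2006).
4. Z. Cai, U. Schollwöck and L. Pollet, Phys. Rev. Lett. **113**, 260403 (2014).
5. S. Majumdar, L. Foini, T. Giamarchi and A. Rosso, arXiv:2210.01590.
6. S. Majumdar, L. Foini, T. Giamarchi and A. Rosso, arXiv:2307.07989.
7. O. Bouverot-Dupuis, S. Majumdar, A. Rosso and L. Foini, arXiv:2312.13095.
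8. O. Bouverot-Dupuis, V. Grison and N. Paris, arXiv:2511.09643.
9. A. J. Friedman, *Dissipative Luttinger liquids*, arXiv:1910.06371.
10. Z. Ristivojevic and T. Nattermann, arXiv:0803.2971.
11. J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).
12. J. Fröhlich and Y. M. Park, Commun. Math. Phys. **59**, 235 (1978).
13. O. Regev and N. Stephens-Davidowitz, SIAM J. Discrete Math. **31**, 749 (2017).
14. M. Aizenman, D. J. Barsky and R. Fernández, J. Stat. Phys. **47**, 343 (1987).
15. D. C. Brydges, Commun. Math. Phys. **58**, 313 (1978).
16. M. Göpfert and G. Mack, Commun. Math. Phys. **82**, 545 (1982).
17. S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities* (Oxford University Press, 2013), Theorem 5.5.
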